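\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\O{{\mathscr O}}
\def\P{{\mathbb P}}
\def\CC{{\mathscr C}}
\def\ia{{\mathfrak a}}
\def\im{{\mathfrak m}}
\def\ip{{\mathfrak p}}
\def\iq{{\mathfrak q}}
\def\ir{{\mathfrak r}}
\def\sep{\mathrm{sep}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\jac}{jac}

\begin{document}

\title[Rigidity of mildly singular rational curves]{A short proof of the rigidity of mildly singular rational curves in positive characteristic}
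\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Ito, and Liedtke showed that a smooth proper surface in characteristic $p$ is separably uniruled if it contains a moving rational curve whose $\delta$-invariants are less than $(p-1)/2$, or whose Jacobian numbers are less than $p$.
We give a short, elementary proof of this theorem and of its higher dimensional version.
The bound $p$ comes from a trace formula, and the bound $(p-1)/2$ comes from the action of one derivation on a semigroup of values.
The proof also removes the local complete intersection hypothesis in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{rational curve} over an algebraically closed field we mean an integral proper curve with normalization $\P^1$.
Whether such a curve can move on a surface of non-negative Kodaira dimension depends on the characteristic.
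\begin{enumerate}
\item In characteristic $0$ it cannot, because every dominant map from a ruled surface is separable.
\item In characteristic $p>0$ it can, as Zariski's unirational surfaces \cite{Zariski} show.
However, Ito, Ito, and Liedtke \cite{IIL} proved that it must then have a singularity that is large compared with $p$.
\end{enumerate}
The purpose of this article is to simplify the proof of the latter result.

Two invariants measure the size of a singularity.
Let $x$ be a closed point of an integral curve $C$ over an algebraically closed field $k$ of characteristic $p>0$, and let $\nu\colon\widetilde C\to C$ be the normalization.
The \textit{$\delta$-invariant} and the \textit{Jacobian number} are
\[
\delta(C,x):=\dim_k(\nu_*\O_{\widetilde C}/\O_C)_x,
\qquad
\jac(C,x):=\dim_k\bigl(\O_C/\Fitt^1(\Omega^1_{C/k})\bigr)_x .
\]
We call $x$ \textit{mild} if $\delta(C,x)<(p-1)/2$ or $\jac(C,x)<p$.

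Our terminology for families is that of \cite{IIL}.
Let $X$ be a smooth, proper, and connected variety over $k$.
\begin{enumerate}
\item A \textit{family of rational curves on $X$} consists of an integral variety $U$ and a closed subscheme $\CC\subset U\times X$ that is flat over $U$, with rational curves as geometric fibers.
Such a $\CC$ is integral.
We write $\varphi\colon\CC\to X$ for the projection.
A rational curve on $X$ is \textit{topologically non-rigid} if it is a closed fiber of such a family with $\dim\varphi(\CC)\geq2$.
\item $X$ is \textit{separably uniruled} if $k(X)$ has a finite separable extension of the form $k(W)(z)$, where $W$ is an integral variety of dimension $\dim(X)-1$.
In this case all plurigenera of $X$ vanish \cite[Corollary IV.1.11]{Kollar}, that is, $X$ has negative Kodaira dimension.
\end{enumerate}

For surfaces, the result is the following.

\begin{thm}\label{Thm:Surface}
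Let $X$ be a smooth, proper, and connected surface over an algebraically closed field $k$ of characteristic $p>0$.
Suppose that some topologically non-rigid rational curve on $X$ has only mild points.
Then $X$ is separably uniruled, and hence of negative Kodaira dimension.
\end{thm}

In higher dimensions one needs a separability hypothesis; see \cite[Section 8]{IIL} for counterexamples without it.

\begin{thm}\label{Thm:Higher}
Let $X$ be a smooth, proper, and connected variety of dimension at least $2$ over an algebraically closed field $k$ of characteristic $p>0$.
Let $\CC\subset U\times X$ be a family of rational curves on $X$ such that
\begin{enumerate}
\item $\dim(U)=\dim(X)-1$ and $\varphi\colon\CC\to X$ is dominant,
\item the extension $k(\CC)\cap k(X)^{\sep}$ of $k(U)\cap k(X)^{\sep}$ is separable, where the intersections are taken in an algebraic closure of $k(\CC)$, and
\item for some closed point $u_0\in U$, the fiber $\CC_{u_0}$ has only mild points.
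\end{enumerate}
Then $X$ is separably uniruled, and hence of negative Kodaira dimension.
\end{thm}

\begin{rem}
These statements contain \cite[Theorems 1.1 and 1.6]{IIL}.
There, the same one of the two inequalities has to hold at all points.
Moreover, in \cite[Theorem 1.6]{IIL} the Jacobian criterion requires $\CC_{u_0}$ to be a local complete intersection.
Neither restriction is needed here; see Example \ref{Ex:Axes}.
\end{rem}

Both theorems rest on a statement about a single curve.

\begin{thm}\label{Thm:Local}
Let $C$ be a geometrically integral curve over a field $K$ of characteristic $p>0$, and let $\overline K$ be an algebraic closure of $K$.
If $C\otimes_K\overline K$ has only mild points, then the normalization of $C$ is smooth over $K$.
\end{thm}

\begin{rem}
The overall plan is taken from \cite{IIL}: pass to the separable closure of $k(X)$ in $k(\CC)$, transfer the bounds to a generic fiber, and prove that its normalization is smooth.
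The simplifications are in the following three steps.
\begin{enumerate}
\item The key lemma \cite[Lemma 6.1]{IIL} builds a new fibration by means of compactifications, Raynaud--Gruson flattening, and a lemma of Tanaka.
We descend only the generic fiber, which takes one tensor product of fields.
\item In \cite[Section 4]{IIL}, Jacobian numbers are compared along birational maps using dualizing sheaves and local duality, and then an observation of Schr\"oer \cite{SchroeerGeneric} on regular curves is applied.
We find the inseparable residue field of the normalization directly as a subquotient of $\O_C/\Fitt^1(\Omega^1_{C/K})$.
The tool is the classical comparison of the K\"ahler, Noether, and Dedekind differents; see \cite[\S10]{Kunz} and Tate's appendix to \cite{MazurRoberts}.
The resulting Lemma \ref{Lem:Trace} is a weak one-dimensional case of the Jacobian theorem of Lipman and Sathaye \cite{LipmanSathaye}.
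We prove it in full.
\item The $\delta$-criterion for regular curves is a local form of Tate's genus change theorem \cite{Tate}, for which see also \cite{SchroeerGenus}.
In \cite[Theorem 5.7]{IIL} it is deduced from local duality and a theorem of Patakfalvi and Waldron \cite{PW}.
Hilario and St\"ohr \cite[Section 2]{HS} derive it from St\"ohr's results \cite{Stoehr} on Frobenius pullbacks, and it also follows from the conductor computations of Nagamachi and Takamatsu \cite{NT}.
These works give finer information than we need.
We obtain the inequality alone by differentiating functions that vanish to order less than $p$.
For earlier uses of differentials and valuations at such points, see \cite{BS,BMS}.
\end{enumerate}
The proofs below use no result of \cite{IIL}.
\end{rem}

The article is arranged as follows.
Sections \ref{Sec:Jac} and \ref{Sec:Delta} treat the two invariants and prove Theorem \ref{Thm:Local}.
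Section \ref{Sec:Semi} proves their semicontinuity, and Section \ref{Sec:Descent} descends the generic fiber.
Theorems \ref{Thm:Higher} and \ref{Thm:Surface} are deduced in Section \ref{Sec:Proof}, and Section \ref{Sec:Ex} contains two examples.

\section{Jacobian numbers of curves over imperfect fields}\label{Sec:Jac}

In this section and the next, $K$ is a separably closed field of characteristic $p>0$, and $C$ is a geometrically integral curve over $K$ with function field $L$ and normalization $Y$.
We assume that $Y$ is \textit{not} smooth over $K$ at some closed point $y$, and we let $x\in C$ be the image of $y$.
As $\overline K/K$ is purely inseparable, a unique point $\overline x$ of $\overline C:=C\otimes_K\overline K$ lies over $x$.
We will show that $\overline x$ is not mild.

Let $\Spec A$ be an affine neighborhood of $x$, let $B$ be the normalization of $A$, and let $\ip\subset B$ be the prime corresponding to $y$.
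Put $J:=\Fitt^1(\Omega^1_{A/K})$.
We use Dedekind's different theorem \cite[Chapter III, \S5, Theorem 1]{Serre} in the following form.
If $B$ is finite and generically separable over a Dedekind subring $P$, and is not \'etale over $P$ at $\ip$, then $\ip$ divides the different.
In other words, the trace maps the fractional ideal $\ip^{-1}$ into $P$.

\begin{lem}\label{Lem:Trace}
We have $J\ip^{-1}\subset A$.
\end{lem}

\begin{proof}
Choose generators $z_0,\dots,z_m$ of the $K$-algebra $A$ such that $A$ is finite over each $K[z_j]$.
To do so, take $z_0$ from Noether normalization and add a large power of $z_0$ to each of the other generators.
The ideal $J$ is generated by the $m\times m$ minors of the Jacobian matrix of the relations among the $z_j$.
By symmetry, it suffices to prove $\Delta\ip^{-1}\subset A$ for
\[
\Delta=\det\Bigl(\frac{\partial f_i}{\partial Z_j}(z_1,\dots,z_m)\Bigr)_{1\leq i,j\leq m},
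\]
where $f_1,\dots,f_m\in P[Z_1,\dots,Z_m]$ vanish at $(z_1,\dots,z_m)$ and $P:=K[z_0]$.

Let $E:=K(z_0)$, and let $\mu\colon L\otimes_EL\to L$ be the multiplication map.
Write $f_i=\sum_j g_{ij}\cdot(Z_j-z_j)$ with $g_{ij}\in A[Z_1,\dots,Z_m]$.
Consider the homomorphism
\[
A[Z_1,\dots,Z_m]\to L\otimes_EL,\qquad Z_j\mapsto z_j\otimes1,\quad a\mapsto1\otimes a\quad(a\in A).
\]
It kills the $f_i$ and sends $\det(g_{ij})$ to an element $\theta=\sum_l u_l\otimes v_l$ with $u_l,v_l\in A$ and $\mu(\theta)=\Delta$.
By Cramer's rule, $\theta$ annihilates the elements $z_j\otimes1-1\otimes z_j$, which generate the kernel of $\mu$.

Regard $L\otimes_EL$ as an $L$-vector space through the second factor.
For $b\in L$, multiplication by $(b\otimes1)\theta$ is therefore the map $w\mapsto\mu(w)\cdot(b\otimes1)\theta$, whose trace is $\mu((b\otimes1)\theta)=b\Delta$.
Computing the same trace term by term gives
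\begin{equation}\label{Eq:Trace}
b\Delta=\sum_l\Tr_{L/E}(bu_l)\,v_l .
\end{equation}
If $L/E$ is inseparable, then $\Tr_{L/E}=0$.
Otherwise Dedekind's theorem applies, because $Y$ is not smooth at $y$ and so $B$ is not \'etale over $P$ at $\ip$.
In both cases $\Tr_{L/E}(\ip^{-1})\subset P$.
Hence the right side of \eqref{Eq:Trace} lies in $A$ for all $b\in\ip^{-1}$.
\end{proof}

\begin{prop}\label{Prop:Jac}
We have $\jac(\overline C,\overline x)\geq p$.
\end{prop}

\begin{proof}
The ideal $\ia:=JB$ of the Dedekind domain $B$ is non-zero, as $C$ is generically smooth.
Lemma \ref{Lem:Trace} gives
\[
J\subset\ia\subset\ia\ip^{-1}\subset A .
\]
So $\ia\ip^{-1}/\ia\cong B/\ip=\kappa(y)$ is a subquotient of $A/J$ supported at $x$.
Fitting ideals commute with base change, so
$\jac(\overline C,\overline x)=\dim_K(A/J)_x\geq[\kappa(y):K]$.
This degree is a power of $p$.
It is not $1$, because a regular $K$-rational point is smooth.
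\end{proof}

\section{$\delta$-invariants of curves over imperfect fields}\label{Sec:Delta}

We keep the notation of Section \ref{Sec:Jac}.

\begin{prop}\label{Prop:Delta}
We have $\delta(\overline C,\overline x)\geq(p-1)/2$.
\end{prop}

\begin{proof}
Put $R:=\O_{Y,y}$ and $\overline R:=R\otimes_K\overline K$.
Then $\overline R$ is a local domain containing $\O_{\overline C,\overline x}$, and it is not regular.
Its normalization $S$ is local, since every element of $S$ has a $p$-power in $R$.
Thus $S$ is the local ring of a point on the normalization of $\overline C$.
Let $v$ be its valuation, and choose a uniformizer $t$ that is integral over $\O_{\overline C,\overline x}$.
Put $\Gamma:=v(\overline R\setminus\{0\})$.
Then $1\notin\Gamma$, since otherwise $S=\overline R$ by Nakayama's lemma.

Let $D$ be a non-zero $K$-derivation of $L$.
The set $D(R)$ generates a fractional ideal of the discrete valuation ring $R$.
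After rescaling $D$, we may therefore assume that $D(R)$ is contained in $R$ and contains a unit.
Extend $D$ to a $\overline K$-derivation of $\overline R$, and write $D=h\cdot d/dt$ with $h\in\Frac(S)$.
Since $d/dt$ preserves $S$ and $D$ takes a unit value on $S$, we have $v(h)\leq0$.
Put $e:=1-v(h)\geq1$.
For $a\in\overline R$ with $0<v(a)<p$, we have $v(da/dt)=v(a)-1$, and so
\[
Da\in\overline R,\qquad v(Da)=v(a)-e .
\]

Now suppose that $n\in\Gamma$ and $0<n<p$.
Applying $D$ repeatedly produces elements $n,\,n-e,\,n-2e,\dots$ of $\Gamma$.
As $\Gamma$ contains no negative integer, this sequence must reach $0$.
Hence $e$ divides $n$ and $e\in\Gamma$, which forces $e\geq2$.
Consequently, at most half of the integers $1,\dots,p-1$ belong to $\Gamma$.

The powers $t^n$ with $n\geq0$ and $n\notin\Gamma$ are integral over $\O_{\overline C,\overline x}$.
They are linearly independent over $\overline K$ modulo $\overline R$, because a non-trivial combination of them has its value outside $\Gamma$.
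So they are independent modulo $\O_{\overline C,\overline x}$, and there are at least $(p-1)/2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Local}]
Normalization commutes with separable extensions of the ground field, and smoothness can be checked after such an extension.
So we may take $K$ separably closed.
By Propositions \ref{Prop:Jac} and \ref{Prop:Delta}, a non-smooth point of the normalization would give a point of $\overline C$ that is not mild.
\end{proof}

\section{Upper semicontinuity of the two invariants}\label{Sec:Semi}

The next statement is well known; for $\delta$-invariants it goes back to Teissier, see \cite{CHL,GP}.
We include a proof that handles both invariants together.

\begin{prop}\label{Prop:Semi}
Let $\CC\subset U\times X$ be a family of rational curves with $\dim(U)\geq1$, and put $K:=k(U)$.
If a closed fiber $\CC_{u_0}$ has only mild points, then so does the geometric generic fiber $\CC_{\overline K}$.
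\end{prop}

\begin{proof}
Let $x$ be a closed point of $\CC_{\overline K}$.
Choose a finite extension $K_1/K$ over which $x$ and the normalization of $\CC_{\overline K}$ are defined.
Let $V$ be a discrete valuation ring, essentially of finite type over $k$, that has fraction field $K_1$ and dominates $\O_{U,u_0}$.
For instance, blow up $u_0$, normalize in $K_1$, and localize at a prime divisor over $u_0$.
Let $\varpi$ be a uniformizer of $V$ and $\kappa$ its residue field.

By properness, $x$ extends to a section of $\CC_V\to\Spec V$, which meets the special fiber $\CC_{u_0}\otimes_k\kappa$ in a point $x_0$.
Let $\Lambda$ be the local ring of the integral scheme $\CC_V$ at $x_0$, and let $\iq\subset\Lambda$ be the prime corresponding to $x$, so that $\Lambda/\iq=V$.
If $M$ is a finite $\Lambda$-module and $M_\iq$ has finite length, then
\begin{equation}\label{Eq:Nakayama}
\dim_{K_1}M_\iq\leq\dim_\kappa M/\varpi M .
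\end{equation}
Indeed, the image of $M$ in $M_\iq$ is killed by a power of $\iq$ and has no $\varpi$-torsion.
It is therefore a free $V$-module of rank $\dim_{K_1}M_\iq$, and it is a quotient of $M$.

Taking $M=\Lambda/\Fitt^1(\Omega^1_{\Lambda/V})$ in \eqref{Eq:Nakayama}, we see that $\jac(\CC_{\overline K},x)$ is at most the colength of the first Fitting ideal of the special fiber at $x_0$.

Next take $M=\widetilde\Lambda/\Lambda$, where $\widetilde\Lambda$ is the normalization of $\Lambda$.
The left side of \eqref{Eq:Nakayama} is then $\delta(\CC_{\overline K},x)$.
The special fiber is integral, so $\varpi\Lambda$ is prime and $\Lambda_{(\varpi)}$ is a discrete valuation ring.
In particular $\widetilde\Lambda\subset\Lambda_{(\varpi)}$.
A height one prime $\ir$ of $\widetilde\Lambda$ containing $\varpi$ lies over $\varpi\Lambda$, because finite surjections of integral varieties preserve codimension.
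Thus $\Lambda_{(\varpi)}\subset\widetilde\Lambda_\ir$ for every such $\ir$, and the normality of $\widetilde\Lambda$ gives $\widetilde\Lambda\cap\varpi\Lambda_{(\varpi)}=\varpi\widetilde\Lambda$.
So $\widetilde\Lambda/\varpi\widetilde\Lambda$ embeds in $\Frac(\Lambda/\varpi\Lambda)$, and hence in the normalization of $\Lambda/\varpi\Lambda$.
It follows that $\delta(\CC_{\overline K},x)$ is at most the colength of $\Lambda/\varpi\Lambda$ in its normalization.

As $k$ is algebraically closed, the Fitting ideal and the normalization of $\CC_{u_0}\otimes_k\kappa$ are obtained from those of $\CC_{u_0}$ by base change.
So the two colengths either both vanish or are the two invariants of one closed point of $\CC_{u_0}$.
In either case $x$ is mild.
\end{proof}

\section{The descent lemma}\label{Sec:Descent}

Let $\CC\subset U\times X$ be a family of rational curves satisfying condition (i) of Theorem \ref{Thm:Higher}.
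We put
\[
F:=k(X),\quad K:=k(U),\quad L:=k(\CC),\quad L':=L\cap F^{\sep},\quad K':=K\cap L' .
\]
Condition (ii) of that theorem says that $L'/K'$ is separable.
We have $L=FK$, because $\CC$ is a subscheme of $U\times X$.
Since $L/L'$ is finite and purely inseparable, $K^q\subset K'$ for some power $q$ of $p$.
Hence $K/K'$ is finite and purely inseparable, and $K'$ is finitely generated over $k$.

\begin{lem}\label{Lem:Descent}
If $L'/K'$ is separable, then there is a proper curve $C'$ over $K'$ with $C'\otimes_{K'}K\cong\CC_K$ whose function field is a finite separable extension of $F$.
\end{lem}

\begin{proof}
The compositum $FK'$ lies in $L'$, so it is finite separable over $F$ and separable over $K'$.
Therefore the Artinian local ring $FK'\otimes_{K'}K$ is reduced.
It is thus a field, namely $FK=L$.
Let $C'$ be the scheme-theoretic image of the natural map $\Spec FK'\to X\otimes_kK'$.
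It is integral with function field $FK'$.
Scheme-theoretic images commute with flat base change, so $C'\otimes_{K'}K$ is the scheme-theoretic image of $\Spec L\to X\otimes_kK$, which is $\CC_K$.
\end{proof}

For surfaces the hypothesis always holds, by an argument of Mac Lane \cite{MacLane}.
We use his criterion that $L'/K'$ is separable if $L'\otimes_{K'}K'^{1/p}$ is a field.

\begin{lem}\label{Lem:MacLane}
If $\dim(X)=2$, then $L'/K'$ is separable.
\end{lem}

\begin{proof}
Here $K'$ is a function field in one variable over $k$, so $K'^{1/p}=K'(s^{1/p})$ for some $s\in K'\setminus K'^p$.
The field $K$ is algebraically closed in $L$, since $\CC_K$ is geometrically integral.
A $p$-th root of $s$ in $L'$ would therefore lie in $K\cap L'=K'$, which is impossible.
Hence $L'\otimes_{K'}K'^{1/p}=L'[T]/(T^p-s)$ is a field.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Proof}

\begin{proof}[Proof of Theorem \ref{Thm:Higher}]
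Let $C'$ be the curve over $K'$ given by Lemma \ref{Lem:Descent}.
Then $C'\otimes_{K'}\overline K\cong\CC_{\overline K}$ is a rational curve, and it has only mild points by Proposition \ref{Prop:Semi}.
By Theorem \ref{Thm:Local}, the normalization $Y$ of $C'$ is smooth over $K'$.
So $Y\otimes_{K'}\overline K\cong\P^1$.
Being smooth, $Y$ has a point over a finite separable extension $K''$ of $K'$, and then $Y\otimes_{K'}K''\cong\P^1_{K''}$.
Thus a rational function field $K''(z)$ is finite and separable over the function field of $C'$, and hence over $k(X)$.
Since $K''$ is finitely generated over $k$ of transcendence degree $\dim(X)-1$, the variety $X$ is separably uniruled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Surface}]
The given curve is a closed fiber $\CC_{u_0}$ of a family $\CC\subset U\times X$ that dominates $X$.
Choose a closed point $u_1\in U$ with $\CC_{u_1}\neq\CC_{u_0}$.
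Any two closed points of an integral variety lie on an integral curve \cite[\S6, Lemma]{Mumford}, so we may replace $U$ by such a curve through $u_0$ and $u_1$.
The restricted family still dominates $X$, because its image is irreducible and contains two distinct curves.
Now conditions (i) and (iii) of Theorem \ref{Thm:Higher} hold, and (ii) holds by Lemma \ref{Lem:MacLane}.
\end{proof}

\section{Examples}\label{Sec:Ex}

\begin{ex}
The curve used in \cite[Section 8]{IIL} to show that the bounds are optimal makes both of our local arguments sharp.
Let $p\geq3$, let $K$ be separably closed, and let $s\in K\setminus K^p$.
The curve $w^2=z^p+s$ is regular, but it is not smooth at $\ip=(w)$.
Here $J=\ip$, so the inclusion of Lemma \ref{Lem:Trace} is an equality and the Jacobian number is $p$.
Over $\overline K$ the curve is parametrized by $z=t^2-s^{1/p}$ and $w=t^p$.
In the proof of Proposition \ref{Prop:Delta} we may take $D=d/dz=(2t)^{-1}d/dt$.
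Then $e=2$, the semigroup $\Gamma$ is generated by $2$ and $p$, and $\delta=(p-1)/2$.
\end{ex}

\begin{ex}\label{Ex:Axes}
Consider a point with completed local ring $k[[a,b,c]]/(ab,bc,ca)$, where three smooth branches meet like coordinate axes.
It is not a complete intersection, and it has $\delta=2$.
The $2\times2$ minors of the Jacobian matrix generate the square $\im^2$ of the maximal ideal, so $\jac=4$.
For $p=5$ this point is mild.
It is therefore allowed in Theorem \ref{Thm:Higher}, although both alternatives in \cite[Theorem 1.6]{IIL} exclude it.
\end{ex}

\end{document}
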